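\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{asmA}{Assumption (A)}
\newtheorem*{asmU}{Assumption (U)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}\def\R{\mathbb R}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\W{\mathbb W}\def\ent{\mathbb H}\def\F{\mathcal F}\def\C{\mathcal C}
\def\PP{\mathcal P}\def\TV{\mathrm{TV}}\def\Law{\mathcal L}

\begin{document}

\title[Sharp propagation of chaos without smallness]{Sharp propagation of chaos without smallness, under optimal regularity and moment conditions}
\author{Claude}
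\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $k$ out of $n$ mean field diffusions lie within relative entropy $O(k^2/n^2)$ of their McKean--Vlasov limit when the drift is $C^{1,1}$ in the measure argument and the initial law has three moments. Neither exponent can be lowered. The bound is uniform in time if the drift is dissipative at infinity and the limit equation has an exponentially stable equilibrium, however strong the interaction. For mean field Langevin dynamics this covers the strongly displacement convex regime and the flat convex regime, which answers two questions of Arnese and Lacker. The proof runs the BBGKY hierarchy on time windows of unit length and joins the windows by a change of measure.
\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ particles in $\R^d$, driven by independent Brownian motions according to
\begin{equation}\label{eq:particles}
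dY^i_t=V(m^n_t,Y^i_t)\,dt+\sqrt2\sigma\,dB^i_t,\qquad m^n_t=\frac1n\sum_{j=1}^n\delta_{Y^j_t},\qquad Y^i_0\text{ iid}\sim\mu_0.
\end{equation}
As $n\to\infty$, any fixed number of them should behave like independent solutions of
\begin{equation}\label{eq:MV}
dX_t=V(\mu_t,X_t)\,dt+\sqrt2\sigma\,dB_t,\qquad \mu_t=\Law(X_t).
\end{equation}
Let $\pi^k$ and $\mu$ be the path laws of $(Y^1,\dots,Y^k)$ and $X$. For pairwise interactions with a bounded or Lipschitz kernel, Lacker \cite{L} proved the relative entropy bound
\begin{equation}\label{eq:sharp}
\ent(\pi^k_t\,\|\,\mu_t^{\otimes k})=O(k^2/n^2)
\end{equation}
on bounded time intervals, and showed by a Gaussian example that this rate is optimal.

Arnese and Lacker \cite{AL} extended \eqref{eq:sharp} to drifts that are nonlinear in the measure, assuming six bounded derivatives of $V$ and a subgaussian $\mu_0$. Their bound is uniform in time when $V$ is $\lambda$-displacement monotone and its Wasserstein gradient satisfies the smallness condition $\|\nabla_{\W}V\|_\infty^2<\lambda^2/3$. They expected that six derivatives are too many, and they posed two problems. The first is to remove the smallness condition, which was open even for pairwise interactions. The second is to treat Langevin dynamics with a flat convex energy, the regime of two-layer neural networks.

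We address all of these points. On bounded intervals, \eqref{eq:sharp} holds if $V$ has a first-order Taylor expansion in the measure with quadratic remainder and $\mu_0$ has three moments. It can fail if either exponent is lowered. Uniformity in time needs neither smallness nor convexity: apart from confinement, it is enough that the limit equation \eqref{eq:MV} has an exponentially stable equilibrium. The two convex regimes are special cases.

The main step is the estimate
\begin{equation}\label{eq:intro}
\Big\|\,\E\big[V(m^n_t,Y^1_t)-V(\mu_t,Y^1_t)\,\big|\,Y^i_s:\ i\le k,\ s\le t\big]\Big\|_{L^2}\le C\frac{\sqrt k}{n}.
\end{equation}
In earlier work the hierarchy is run on the whole half-line, and smallness is what lets a log-Sobolev inequality beat its exponential growth. We run it only on windows of unit length, started from an arbitrary configuration. The fluctuation created in one window has size $n^{-1/2}$, and the limit flow damps it afterwards. The difficulty is that the later trajectories of the $k$ observed particles carry information about this fluctuation. We therefore change the measure so that these particles stop feeling the others when the window ends. The likelihood ratio differs from one by about $\sqrt{k/n}$, and the product of the two small factors is the right side of \eqref{eq:intro}. The regularity is lowered by a separate argument, which shows that the Taylor remainder is $O(1/n)$ in every $L^p$ without using higher derivatives.

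\section{Results}

\subsection{Analysis on the space of measures}

Write $\PP_p=\PP_p(\R^d)$, with Wasserstein distance $\W_p$, and $\eta(\phi)=\int\phi\,d\eta$. For a Borel function $\phi$ and a signed measure $\eta$ of zero mass, set
\[
[\phi]=\sup_{x,x'}\frac{|\phi(x)-\phi(x')|}{1+|x-x'|},\qquad \|\eta\|_*=\sup_{[\phi]\le1}\eta(\phi).
\]
If $\phi$ is real and $|\phi(x)-\phi(x')|\le\beta+|x-x'|$, then taking $\phi_1=\inf_z(\phi(z)+|\cdot-z|)$ gives
\begin{equation}\label{eq:split}
\phi=\phi_1+\phi_2,\qquad \phi_1\text{ is $1$-Lipschitz},\qquad 0\le\phi_2\le\beta.
\end{equation}
Hence $\|\nu-\nu'\|_*=\W_1(\nu,\nu')+\TV(\nu,\nu')$, where $\TV(\nu,\nu')=\sup_B|\nu(B)-\nu'(B)|$. We put $M(\nu)=1+\int|x|\,d\nu$, so that $\|\nu-\delta_0\|_*\le M(\nu)$.

\begin{definition}
A Borel function $F$ on a convex set $\mathcal K\subset\PP_1$ is of class $\C(a_1,a_2)$ if for each $\nu\in\mathcal K$ there is a Borel function $\delta F(\nu,\cdot)$ with $[\delta F(\nu,\cdot)]\le a_1$ and
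\[
\big|F(\nu')-F(\nu)-(\nu'-\nu)(\delta F(\nu,\cdot))\big|\le a_2\|\nu'-\nu\|_*^2,\qquad \nu'\in\mathcal K.
\]
We abbreviate $\C(a)=\C(a,a)$, and $\mathcal K=\PP_1$ unless stated otherwise.
\end{definition}

Subdividing segments shows that such an $F$ is $a_1$-Lipschitz for $\|\cdot\|_*$. On $\PP_1$, the flat derivative $\delta F(\nu,z)$ can be taken to be $\lim_{s\downarrow0}s^{-1}(F(\nu+s(\delta_z-\nu))-F(\nu))$, so it is jointly measurable. It is Lipschitz in $\nu$ by Lemma \ref{lem:lip}. Functions with two bounded Wasserstein derivatives belong to this class, after extension from $\PP_2$ by continuity. So do functions with two bounded flat derivatives and no spatial regularity.

\subsection{Assumptions and main results}

\begin{asmA}
The map $V:\PP_1\times\R^d\to\R^d$ is Borel, $\sigma>0$, and for some $L\ge0$:
\begin{enumerate}
\item $V(\cdot,x)\in\C(L)$ for every $x$.
\item $V(\nu,\cdot)$ is locally bounded, and $(V(\nu,x)-V(\nu,x'))\cdot(x-x')\le L(1+|x-x'|^2)$.
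\item $\int|x|^3\,d\mu_0<\infty$.
\end{enumerate}
\end{asmA}

Equations \eqref{eq:particles} and \eqref{eq:MV} are then well posed in law (Section \ref{sec:prelim} and Lemma \ref{lem:flow}). Let $\Phi_t\nu$ be the time-$t$ law of the solution of \eqref{eq:MV} started from $\nu\in\PP_1$. The restriction of a path law to $[0,T]$ is denoted by $[T]$.

\begin{theorem}\label{th:short}
Under Assumption (A), for each $T>0$ there is a constant $C_T$ such that
\[
\ent(\pi^k[T]\,\|\,\mu^{\otimes k}[T])\le C_T\,k^2/n^2,\qquad 1\le k\le n.
\]
\end{theorem}

\begin{asmU}
Assumption (A) holds, and in addition:
\begin{enumerate}
\item $V(\nu,\cdot)$ is continuous, and there are $K\ge0$ and $\lambda>0$ such that for all $\nu,x,x'$,
\[
(V(\nu,x)-V(\nu,x'))\cdot(x-x')\le\min\big\{L|x-x'|^2,\ K-\lambda|x-x'|^2\big\}.
\]
\item There are $\mu_*\in\PP_1$ and $C_0,c_0>0$ such that for all $\nu\in\PP_1$ and $t\ge0$,
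\[
\|\Phi_t\nu-\mu_*\|_*\le C_0e^{-c_0t}\|\nu-\mu_*\|_*.
\]
\end{enumerate}
\end{asmU}

\begin{theorem}\label{th:uit}
Under Assumption (U) there is a constant $C$ such that, for all $1\le k\le n$ and $T>0$,
\[
\sup_{t\ge0}\ent(\pi^k_t\,\|\,\mu_t^{\otimes k})\le C\frac{k^2}{n^2},\qquad \ent(\pi^k[T]\,\|\,\mu^{\otimes k}[T])\le CT\frac{k^2}{n^2}.
\]
\end{theorem}

Pinsker's inequality turns both theorems into $O(k/n)$ bounds in total variation. We also obtain Wasserstein bounds.

\begin{corollary}\label{cor:W}
If (A) holds and $V$ is Lipschitz in $x$ uniformly in $\nu$, then $\W_2(\pi^k[T],\mu^{\otimes k}[T])\le C_Tk/n$, for the supremum norm on paths. If (U) holds with $K=0$, then $\sup_t\W_2(\pi^k_t,\mu_t^{\otimes k})\le Ck/n$.
\end{corollary}

Condition (U2) concerns only the limit equation, and it follows from the more familiar forms of exponential convergence. We call $V$ \emph{jointly Lipschitz} if $|V(\nu,x)-V(\nu',x')|\le L(\W_1(\nu,\nu')+|x-x'|)$.

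\begin{proposition}\label{prop:criterion}
Let $V$ be jointly Lipschitz and satisfy (A) and (U1). Suppose that for $p=1$ or $p=2$ there is $\mu_*\in\PP_p$ with $\W_p(\Phi_t\nu,\mu_*)\le Ce^{-ct}\W_p(\nu,\mu_*)$ for all $\nu\in\PP_p$ and $t\ge0$, where $c>0$. Then (U2) holds.
\end{proposition}

\begin{corollary}\label{cor:mono}
Let $V$ be jointly Lipschitz and satisfy (A). Suppose that for some $\lambda>0$ and all square-integrable $X,X'$,
\[
\E\big[(V(\Law(X),X)-V(\Law(X'),X'))\cdot(X-X')\big]\le-\lambda\E|X-X'|^2.
\]
Then (U) holds with $K=0$, and so do the conclusions of Theorem \ref{th:uit}.
\end{corollary}

Theorem \ref{th:short} contains \cite[Theorem 2.3]{AL}. Corollary \ref{cor:mono} contains \cite[Theorem 2.8]{AL} and drops its smallness condition.

\subsection{Comments on the assumptions}

In the following examples $d=1$ and $\sqrt2\sigma=1$. Bars denote averages over the particles.

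\begin{example}[The remainder must be quadratic]
Let $0<\alpha<1$, $\mu_0=\delta_0$, and $V(\nu,x)=g(\int z\,d\nu)$ with $g(s)=(1+|s|^{1+\alpha})^{1/(1+\alpha)}-1$. Then (A) holds, except that the Taylor remainder is only $O(\W_1^{1+\alpha})$. The limit $\mu$ is Wiener measure. Since $g\ge0$, we have $\bar Y_t\ge\bar B_t$, and therefore
\[
\E Y^1_1=\int_0^1\E g(\bar Y_t)\,dt\ge\int_0^1\E g(\bar B_t^+)\,dt\ge cn^{-(1+\alpha)/2}.
\]
Thus $\ent(\pi^1_1\,\|\,\mu_1)\ge\frac12(\E Y^1_1)^2\ge cn^{-1-\alpha}$.
\end{example}

\begin{example}[Three moments cannot be replaced by fewer]
Let $V(\nu,x)=\int z\,d\nu$. Let $\mu_0$ be symmetric with $\mu_0(|x|>r)=r^{-q}$ for $r\ge1$, where $2<q<3$. Fix $\epsilon>0$ with $q(1+\epsilon)<3$, and let $E$ be the event that the path increases by more than $n^\epsilon$ between times $0$ and $1$. Then $\mu(E)\le e^{-n^{2\epsilon}/2}$. On the other hand, $Y^1_1-Y^1_0$ equals $(e-1)\bar Y_0$ plus an independent centered Gaussian. Symmetry and L\'evy's inequality give
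\[
\pi^1(E)\ge\tfrac18\P\big(\max_j|Y^j_0|>n^{1+\epsilon}\big)\ge cn^{1-q(1+\epsilon)}.
\]
Since $\ent(\pi^1[1]\,\|\,\mu[1])\ge\pi^1(E)\big(\log\frac{\pi^1(E)}{\mu(E)}-1\big)$, the entropy is not $O(n^{-2})$.
\end{example}

\begin{example}[Stability cannot be dropped]
Let $V(\nu,x)=-x+a\int z\,d\nu$ and $\mu_0=\delta_0$. Corollary \ref{cor:mono} applies for every $a<1$, whereas the condition of \cite{AL} reads $-1/\sqrt3<a<1/(1+\sqrt3)$. For $a\ge1$, the variance of $\bar Y_t$ is unbounded in $t$ while $\mu_t$ is a centered Gaussian of bounded variance. Hence $\sup_t\ent(\pi^1_t\,\|\,\mu_t)=\infty$.
\end{example}

\subsection{Application: mean field Langevin dynamics}

Let $\Psi:\PP_2\to\R$ have a flat derivative $\delta\Psi(\nu,\cdot)\in C^1(\R^d)$, and take $V=-\nabla_x\delta\Psi$.

\begin{corollary}\label{cor:MFLD}
Suppose that $V$ is jointly Lipschitz and satisfies (A). Then (U) holds, and hence $\sup_t\ent(\pi^k_t\,\|\,\mu_t^{\otimes k})=O(k^2/n^2)$, in each of the following cases:
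\begin{enumerate}
\item $\Psi$ is $\lambda$-displacement convex for some $\lambda>0$.
\item $\Psi$ is convex along linear interpolations, and $V$ satisfies (U1).
\end{enumerate}
\end{corollary}

Case (2) includes, at every temperature, the regularized risk of a two-layer network with the square or logistic loss, bounded labels, and neurons that are uniformly bounded together with their first two derivatives. Indeed, $V$ is then $-\lambda x$ plus a bounded term. Flat convex results are often stated under a uniform log-Sobolev inequality for the measures proportional to $e^{-\delta\Psi(\nu,\cdot)/\sigma^2}$. Condition (U1) implies this inequality (Appendix \ref{app}), and we do not treat the case in which the inequality alone is known.

\begin{remark}[Games and control]
Theorem \ref{th:short} and the first part of Corollary \ref{cor:W} allow $V$ to depend measurably on time, if (A) holds uniformly in time and $V_t(\delta_0,0)$ is bounded. One only replaces $\Phi_t$ by the two-parameter flow. In \cite[Theorems 2.13 and 2.15]{AL}, six derivatives serve to prove chaos for the system driven by the mean field feedback control. For that step, it now suffices that the feedback is Lipschitz in $x$ and has two bounded Wasserstein derivatives.
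\end{remark}

\subsection{Related literature}

The closest work is \cite{AL}. From it we take the idea of expanding $V$ around the limit inside the entropy hierarchy of \cite{L}. The earlier uniform-in-time versions of \eqref{eq:sharp} in \cite{LLF,MRW} concern pairwise interactions and assume smallness, as do the correlation estimates of \cite{BD,Xie}. At equilibrium, Ren and Wang \cite{RW} removed the smallness condition for pairwise Gibbs measures; see \cite{Z} for R\'enyi divergences under weak interaction. In the flat convex regime, Chen, Ren and Wang \cite{CRW} proved a uniform-in-time bound of order $k/n$, up to a term that decays in time.

Telescoping along the limit flow is classical \cite{MM}. Delarue and Tse \cite{DT} combined this idea with stability of the limit to obtain uniform $O(1/n)$ weak errors on the torus, which do not control $k$-particle entropies. Replacing one particle at a time through flat derivatives is used in \cite{CST}, and our global entropy bound is in the spirit of \cite{JW}.

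\subsection{Outline}

Section \ref{sec:entropy} proves Theorems \ref{th:short} and \ref{th:uit} from three auxiliary results. Two of them concern the limit flow and the linear diffusion, and are proved in Section \ref{sec:flows}. The third concerns the Taylor remainder and is proved in Section \ref{sec:rem}. Appendix \ref{app} proves Proposition \ref{prop:criterion} and Corollaries \ref{cor:mono} and \ref{cor:MFLD}.

\section{Entropy inequality via BBGKY hierarchy}\label{sec:entropy}

Assumption (A) is in force. After rescaling space we take $\sqrt2\sigma=1$. Positive constants $C,c$ may depend on the data in the assumptions, but not on $n$ or $k$. We write $\|\cdot\|_p$ for the $L^p(\P)$ norm, and estimate vectors one coordinate at a time.

\subsection{Diffusions and changes of measure}\label{sec:prelim}

Call $Z$ \emph{$\kappa$-subgaussian} if $\|Z\|_p\le\kappa\sqrt p$ for all $p\ge2$. If $Z$ is also centered, then $\E e^{sZ}\le e^{C\kappa^2s^2}$. This has two standard consequences. A sum of $k$ conditionally $\kappa$-subgaussian martingale differences is $C\kappa\sqrt k$-subgaussian. If $Z$ is centered and $\kappa$-subgaussian under $\Q$, then
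\begin{equation}\label{eq:T1}
|\E_\P Z|^2\le C\kappa^2\,\ent(\P\,\|\,\Q).
\end{equation}

Since $|V(\nu,0)|\le CM(\nu)$, we have
\begin{equation}\label{eq:lyap}
x\cdot V(\nu,x)\le C|x|^2+CM(\nu)^2,
\end{equation}
and under (U1) the first $C$ can be replaced by $-\lambda/2$. All systems below therefore have locally bounded drifts and do not explode. By Girsanov's theorem they are well posed in law, and they are equivalent on bounded time intervals when started from the same law.

A drift $b_t(x)$ is \emph{admissible} if it is Borel, locally bounded in $(t,x)$, and satisfies the inequality in (A2). Its transition kernel is $P^b_{s,t}$. Let $X,X'$ be independent solutions started from $x,x'$. For $p\ge2$, It\^o's formula and H\"older's inequality give $\frac d{dt}\|X_t-X'_t\|_p^2\le2L\|X_t-X_t'\|_p^2+Cp$. If $b$ satisfies (U1), then $L$ can be replaced by $-\lambda$. Thus, respectively,
\begin{equation}\label{eq:twocopy}
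\|X_t-X_t'\|_p^2\le e^{2Lt}(|x-x'|^2+Cpt),\qquad \|X_t-X_t'\|_p^2\le e^{-2\lambda t}|x-x'|^2+Cp.
\end{equation}
In particular, for $t\le T$ and uniformly in $x$,
\begin{equation}\label{eq:kernel}
[P^b_{0,t}\phi]\le C_T[\phi],\qquad \|\delta_{X_t}-\Law(X_t)\|_*\text{ is $C_T$-subgaussian}.
\end{equation}

Let $\F_t$ be the filtration of all the particles, and $\F^I_t$ that of the particles in $I\subset[n]=\{1,\dots,n\}$. Let $\P$ be the law of the particle system. Suppose that under $\Q$ the particles in $I$ have the same initial law but then move independently with an admissible drift $b$. The projection and entropy formulas of \cite[Lemmas 4.1 and 4.4]{L} give, for the marginals on $I$,
\begin{equation}\label{eq:entropy}
\ent(\P^I[t]\,\|\,\Q^I[t])=\frac12\sum_{i\in I}\int_0^t\big\|\E[V(m^n_s,Y^i_s)-b_s(Y^i_s)\mid\F^I_s]\big\|_2^2\,ds.
\end{equation}

\begin{lemma}\label{lem:change}
Let $\P,\Q$ be equivalent on $\F_t$. Suppose that $\ell_s=\log\frac{d\P}{d\Q}|_{\F_s}$ equals $N_s+\frac12\langle N\rangle_s$ for a continuous $\P$-local martingale $N$ with $N_0=0$. Set $\varepsilon=\|1\wedge\langle N\rangle_t^{1/2}\|_4$. Let $A$ be $\F_t$-measurable and $\mathcal G\subset\F_t$.
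\begin{enumerate}
\item If $\|A\|_{L^p(\Q)}\le ap$ for all $p\ge1$, then $\|A\|_p\le Ca(p+\|\ell_t\|_p)$.
\item $\|A\|_4\le2\|A\|_{L^4(\Q)}+C\varepsilon\|A\|_\infty$.
\item $\|\E_\P[A|\mathcal G]\|_2\le2\|\E_\Q[A|\mathcal G]\|_{L^2(\Q)}+C\varepsilon\big(\|A\|_4+\|A\|_{L^4(\Q)}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\E_\Q e^{c|A|/a}\le2$ for a universal $c$. Hence $\P(c|A|/a-\ell_t>r)\le2e^{-r}$, which gives the claim.

(2) Let $\tau$ be the first time $|\ell|$ reaches $1$, and $\tau'$ the first time $\langle N\rangle$ reaches $1$, both capped at $t$. Then $|\ell_\tau|\le\sup_{s\le\tau'}|N_s|+1\wedge\langle N\rangle_t$. The Burkholder--Davis--Gundy inequality gives $\|\ell_\tau\|_4\le C\varepsilon$. Now use $\E_\P A^4\le e\,\E_\Q A^4+\|A\|_\infty^4\P(\ell_t>1)$ and $\P(\ell_t>1)\le\|\ell_\tau\|_4^4$.

(3) Let $\bar\P=(\P+\Q)/2$ and $\vartheta=\tanh(\ell_t/2)$, so that $\P=(1+\vartheta)\bar\P$ and $\Q=(1-\vartheta)\bar\P$. We have $|\vartheta|\le|\ell_\tau|$, and $\Q\le e\,\P$ on $\F_\tau$. Therefore $\|\vartheta\|_{L^4(\bar\P)}\le C\varepsilon$. With $\bar\vartheta=\E_{\bar\P}[\vartheta|\mathcal G]$, Bayes' formula gives
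\[
\E_\P[A|\mathcal G]=(1-\bar\vartheta)\E_\Q[A|\mathcal G]+2\E_{\bar\P}[A\vartheta|\mathcal G]-\bar\vartheta\,\E_\P[A|\mathcal G].
\]
Take $L^2(\P)$ norms and use $\P\le2\bar\P$. The first term is handled by $(1-\bar\vartheta)^2\le2(1-\bar\vartheta)$, and the other two by the Cauchy--Schwarz and Jensen inequalities.
\end{proof}

\subsection{Short time analysis}

We need the following estimates for independent samples, proved in Section \ref{sec:rem}.

\begin{proposition}\label{prop:rem}
Let $X^1,\dots,X^n$ be independent, with laws $\nu^j\in\PP_1$ and empirical measure $m$. Put $\bar\nu=\frac1n\sum_j\nu^j$ and $D_j=\|\delta_{X^j}-\nu^j\|_*$. Let $F$ be Borel on $\R^d\times\PP_1$, with $F(x,\cdot)\in\C(1)$ for every $x$, and set
\[
A=F(X^1,m)-F(X^1,\bar\nu),\qquad \mathcal R=A-(m-\bar\nu)\big(\delta F(X^1,\bar\nu,\cdot)\big).
\]
\begin{enumerate}
\item If every $D_j$ is $\kappa$-subgaussian, then $A$ is $Cn^{-1/2}$-subgaussian, and
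\[
\|\mathcal R\|_p\le\frac{C_p}n\Big(\int(1+|x|^2)\,d\bar\nu\Big)^{1/2},\qquad p\ge2.
\]
The constants depend only on $\kappa$ and $p$.
\item If every $\nu^j$ equals $\mu_0$, then $\E[A^2\wedge A^4]\le C/n^2$ and $\|\E[A|X^1,\dots,X^k]\|_2\le C\sqrt k/n$. The constant depends only on $\int|x|^3\,d\mu_0$.
\end{enumerate}
\end{proposition}

For $y\in(\R^d)^n$, let $\P_y$ be the law of the particle system started at $y$, and put
\[
\nu_t=\Phi_t\Big(\frac1n\sum_j\delta_{y^j}\Big),\qquad \Lambda(y)^2=1+\frac1n\sum_j|y^j|^2,\qquad u^i_t=V(m^n_t,Y^i_t)-V(\nu_t,Y^i_t).
\]

\begin{proposition}\label{prop:window}
Let $t\le T<\infty$, let $i\in I\subset[n]$ with $|I|=k$, and let $F$ be as in Proposition \ref{prop:rem}. Under $\P_y$, the variable $A=F(Y^i_t,m^n_t)-F(Y^i_t,\nu_t)$ is $Cn^{-1/2}$-subgaussian, and
\[
\|\E[A|\F^I_t]\|_2\le C\Lambda(y)\sqrt k/n.
\]
The constant depends on $T$, but not on $y$ or $F$.
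\end{proposition}

\begin{proof}
Write $\P=\P_y$. Under $\Q$, let the particles start at $y$ and move independently with drift $V(\nu_t,\cdot)$. Their time-$t$ laws $\nu^j_t$ average to $\nu_t$. By \eqref{eq:lyap}, $\int(1+|x|^2)\,d\nu_t\le C\Lambda(y)^2$. By \eqref{eq:kernel}, Proposition \ref{prop:rem}(1) applies under $\Q$.

\emph{Step 1: a global bound.} The log-likelihood $\ell$ has $\langle N\rangle_t=\int_0^tU_s\,ds$, where $U_s=\sum_j|u^j_s|^2$. Proposition \ref{prop:rem}(1), applied to $V$, gives $\|U_s\|_{L^p(\Q)}\le Cp$. For $p\ge2$, the inequality $\|N_t\|_p\le C\sqrt p\,\|\langle N\rangle_t^{1/2}\|_p$ and Lemma \ref{lem:change}(1) yield
\[
\|\ell_t\|_p\le Cp+C\int_0^t\|U_s\|_p\,ds\le Cp+C\int_0^t\|\ell_s\|_p\,ds.
\]
These norms are locally bounded in $t$, because the particles have moments of all orders. Gronwall's lemma gives $\|\ell_t\|_p\le Cp$.

This has three consequences. First, $\ent(\P[T]\,\|\,\Q[T])\le C$. Second, by Lemma \ref{lem:change}(1) applied to its square, an $\F_t$-measurable variable that is $\kappa$-subgaussian under $\Q$ is $C\kappa$-subgaussian under $\P$. This proves the first claim. Third, $e^{\ell_t}$ is bounded in $L^{1+c}(\Q)$. By H\"older's inequality, the remainder $\mathcal R$ associated with $A$ satisfies $\|\mathcal R\|_2\le C\Lambda(y)/n$.

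\emph{Step 2: blocks.} For integers $r\ge1$, set $h_t(r)=\max_{|J|\le r}\ent(\P^J[t]\,\|\,\Q^J[t])$. Write
\[
A=\frac1n\sum_{j=1}^n\zeta^j+\mathcal R,\qquad \zeta^j=(\delta_{Y^j_t}-\nu^j_t)\big(\delta F(Y^i_t,\nu_t,\cdot)\big).
\]
Under $\Q$, every $\zeta^j$ is $C$-subgaussian. Given $Y^i$, those with $j\ne i$ are also independent, centered and conditionally $C$-subgaussian. By Step 1, $\|\sum_{j\in I}\zeta^j\|_2\le C\sqrt k$.

Partition $[n]\setminus I$ into at most $n/k$ blocks of size at most $k$. For a block $J$, apply \eqref{eq:T1} conditionally on $\F^I_t$. The chain rule for entropy then gives
\[
\Big\|\E\Big[\sum_{j\in J}\zeta^j\,\Big|\,\F^I_t\Big]\Big\|_2^2\le Ck\,\ent(\P^{I\cup J}[t]\,\|\,\Q^{I\cup J}[t])\le Ck\,h_t(2k).
\]
Summing over the blocks,
\begin{equation}\label{eq:block}
\|\E[A|\F^I_t]\|_2^2\le C\frac{h_t(2k)}k+C\Lambda(y)^2\frac k{n^2}.
\end{equation}

\emph{Step 3: the hierarchy.} Insert \eqref{eq:block}, applied to $V$, into \eqref{eq:entropy}. We get
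\[
h_t(k)\le C\int_0^th_s(2k)\,ds+C\Lambda(y)^2k^2/n^2,\qquad k\ge1.
\]
Thus the bounded function $g_t=\max_kh_t(k)/k^2$ satisfies $g_t\le4C\int_0^tg_s\,ds+C\Lambda(y)^2/n^2$. Gronwall's lemma gives $h_t(k)\le C\Lambda(y)^2k^2/n^2$, and \eqref{eq:block} completes the proof.
\end{proof}

\subsection{Uniform in time analysis}

This subsection treats two settings together. In the first, (A) holds, all times lie in $[0,T]$, and constants may depend on $T$. In the second, (U) holds, times are unrestricted, and constants do not depend on time. Section \ref{sec:flows} proves the following properties of the limit flow in both settings.

\begin{proposition}\label{prop:flow}
We have $M(\Phi_t\nu)\le CM(\nu)$. For each $R\ge1$ there are Borel functions $G_t$ on $\R^d\times\PP_1$ such that $|G_t|\le C_Re^{-ct}$, $G_t(x,\cdot)\in\C(C_Re^{-ct})$ for every $x$, and
\[
|V(\Phi_t\nu,x)-V(\Phi_t\delta_0,x)-G_t(x,\nu)|\le Ce^{-ct}M(\nu)\mathbf 1_{\{M(\nu)>R\}}.
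\]
\end{proposition}

\begin{lemma}\label{lem:moments}
Under $\P_y$, we have $M(m^n_t)\le CM(m^n_0)+\Xi_t$, where $\Xi_t\ge0$ and $\|\Xi_t\|_p\le C_pn^{-1/2}$ for all $p$. Moreover, $\|\Lambda(Y_t)\|_2\le C\Lambda(y)$.
\end{lemma}

\begin{proof}
Use the Markov property and Proposition \ref{prop:window} with $F=M$. For $r\le S$, the difference $M(m^n_{s+r})-M(\Phi_rm^n_s)$ is then $C_Sn^{-1/2}$-subgaussian. On a bounded horizon, take $s=0$ and $S=T$. Under (U), fix $S$ such that $M(\Phi_S\nu)\le\frac12M(\nu)+C$, and iterate over steps of length $S$ followed by one shorter step. The errors are then summed with geometric weights. The second claim follows from the first, It\^o's formula and \eqref{eq:lyap}.
\end{proof}

\emph{Decoupled laws.} Given a time $s'$, a set $I$ and an admissible drift $b$, let $\Q_I$ agree with $\P$ on $\F_{s'}$. After time $s'$, let the particles in $I$ have drift $b$, while the others keep the drift in \eqref{eq:particles}. On an extension of the space, under $\Q_I$, the path of each particle $i\in I$ on $[s',t]$ is a Borel function of $Y^i_{s'}$ and an auxiliary variable $\omega^i$. The family $\omega=(\omega^i)$ is independent of $\F_{s'}$. In particular,
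\begin{equation}\label{eq:decouple}
Y^i_t=\Theta(Y^i_{s'},\omega^i),\qquad \F^I_t\subset\F^I_{s'}\vee\sigma(\omega).
\end{equation}
The log-likelihood of $\P$ with respect to $\Q_I$ has $\langle N\rangle_t=\sum_{i\in I}\int_{s'}^t|V(m^n_s,Y^i_s)-b_s(Y^i_s)|^2\,ds$.

\begin{proposition}\label{prop:quenched}
Fix $R_0$, and suppose that $M(\nu_0)\le R_0$. Under $\P_y$, for $i\in I$ and $|I|=k$,
\[
\|u^i_t\|_4\le Cn^{-1/2},\qquad \|\E[u^i_t|\F^I_t]\|_2\le C\Lambda(y)\sqrt k/n.
\]
\end{proposition}

\begin{proof}
Cut $[0,t]$ at the integers into windows $[s,s']$, and put $r=t-s'$. By the semigroup property of $\Phi$,
\[
u^i_t=\sum_{[s,s']}\Big(V(\Phi_rm^n_{s'},Y^i_t)-V(\Phi_r\Phi_{s'-s}m^n_s,Y^i_t)\Big).
\]
By Lemma \ref{lem:moments}, both $M(m^n_{s'})$ and $M(\Phi_{s'-s}m^n_s)$ are at most $C_1(R_0+\Xi)$, where $\Xi\ge0$ and $\|\Xi\|_p\le C_pn^{-1/2}$. Choose $R=C_1(R_0+1)$ in Proposition \ref{prop:flow}. Then $M\mathbf 1_{\{M>R\}}\le C\Xi^2$ for both measures. Up to an error of $L^4$ norm at most $Ce^{-cr}/n$, the summand therefore equals
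\[
A=G_r(Y^i_t,m^n_{s'})-G_r(Y^i_t,\Phi_{s'-s}m^n_s).
\]
These errors add up to $O(1/n)$.

Let $\Q_I$ be the law decoupled at time $s'$, with drift $V(\nu_\cdot,\cdot)$. Condition on $\F_s$ and $\omega$. By \eqref{eq:decouple} and the Markov property, Proposition \ref{prop:window} applies on $[s,s']$ to the function $(x,\nu)\mapsto G_r(\Theta(x,\omega^i),\nu)$. Enlarging a $\sigma$-field can only increase the $L^2$ norm of a conditional expectation. Using Lemma \ref{lem:moments} for $\Lambda(Y_s)$, we obtain
\begin{equation}\label{eq:underQ}
\|A\|_{L^p(\Q_I)}\le Ce^{-cr}\sqrt{p/n},\qquad \|\E_{\Q_I}[A|\F^I_t]\|_{L^2(\Q_I)}\le Ce^{-cr}\Lambda(y)\sqrt k/n.
\end{equation}

First use \eqref{eq:underQ} with $I=\{i\}$. At all times $|u^i|\le L(M(m^n)+M(\nu))$, which is bounded in every $L^p$. Hence $\|\ell_t\|_2\le C(1+r)$. Lemma \ref{lem:change}(1), applied to $A^2$, gives
\begin{equation}\label{eq:underP}
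\|A\|_4\le Ce^{-cr}\sqrt{(1+r)/n}.
\end{equation}
Summing over the windows proves the first claim, for every particle and every time.

Now return to a general $I$. The first claim gives $\varepsilon^2\le\|\langle N\rangle_t\|_2\le Ckr/n$. Lemma \ref{lem:change}(3), \eqref{eq:underQ} and \eqref{eq:underP} yield
\[
\|\E[A|\F^I_t]\|_2\le Ce^{-cr}(\Lambda(y)+1+r)\sqrt k/n.
\]
Sum over the windows once more.
\end{proof}

We now return to iid initial positions and prove \eqref{eq:intro}.

\begin{proposition}\label{prop:main}
Let $w^i_t=V(m^n_t,Y^i_t)-V(\mu_t,Y^i_t)$. Then $\|\E[w^1_t|\F^{[k]}_t]\|_2\le C\sqrt k/n$.
\end{proposition}

\begin{proof}
Take $R=R_0=M(\mu_0)+1$, and define
\[
E=\{M(m^n_0)\le R_0\},\qquad A_t=G_t(Y^1_t,m^n_0)-G_t(Y^1_t,\mu_0).
\]
Proposition \ref{prop:rem}(2) with $F=M$ gives $\E[M(m^n_0)^2\mathbf 1_{E^c}]\le C/n^2$. In particular, $\P(E^c)\le C/n^2$. Define $u^1_t$ with $y=Y_0$. On $E$ we have $w^1_t=u^1_t+A_t$. By Lemma \ref{lem:moments}, $\E[|w^1_t|^2|\F_0]\le CM(m^n_0)^2$. Since $A_t$ is bounded,
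\[
\|w^1_t-\mathbf 1_Eu^1_t-A_t\|_2\le C/n.
\]
Conditioning on $\F_0\vee\F^{[k]}_t$ and using Proposition \ref{prop:quenched}, we get
\[
\|\E[\mathbf 1_Eu^1_t|\F^{[k]}_t]\|_2\le C\|\Lambda(Y_0)\|_2\sqrt k/n\le C\sqrt k/n.
\]

It remains to treat $A_t$. Let $\Q_k$ be the law in which the first $k$ particles are decoupled at time $0$, with drift $V(\mu_\cdot,\cdot)$. Condition on $\omega$ in \eqref{eq:decouple}, and use Proposition \ref{prop:rem}(2) together with $|A_t|\le Ce^{-ct}$. This gives
\[
\|A_t\|_{L^4(\Q_k)}\le Ce^{-ct}n^{-1/2},\qquad \|\E_{\Q_k}[A_t|\F^{[k]}_t]\|_{L^2(\Q_k)}\le Ce^{-ct}\sqrt k/n.
\]
Set $f(t)=\|\mathbf 1_Ew^1_t\|_4^2$, which is bounded by Lemma \ref{lem:moments}. By exchangeability, the quantity $\varepsilon$ associated with $\Q_k$ satisfies
\[
\varepsilon_k^2\le\frac Cn+Ck\int_0^tf(s)\,ds.
\]
Proposition \ref{prop:quenched}, and Lemma \ref{lem:change}(2) for $\Q_1$, now give
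\[
f(t)\le\frac Cn+2\|A_t\|_4^2\le\frac Cn+Ce^{-2ct}\int_0^tf(s)\,ds.
\]
Since $e^{-2ct}$ is integrable, Gronwall's lemma gives $\int_0^tf\le Ct/n$. Hence $\varepsilon_k^2\le Ck(1+t)/n$ and $\|A_t\|_4^2\le Ce^{-2ct}(1+t)/n$. Lemma \ref{lem:change}(3) finally yields
\[
\|\E[A_t|\F^{[k]}_t]\|_2\le Ce^{-ct}(1+t)\sqrt k/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:short}]
Put $\mathcal H(t)=\ent(\pi^k[t]\,\|\,\mu^{\otimes k}[t])$. By \eqref{eq:entropy}, exchangeability and Proposition \ref{prop:main},
\begin{equation}\label{eq:rate}
\mathcal H(t)-\mathcal H(s)\le C(t-s)k^2/n^2,\qquad \mathcal H(0)=0.\qedhere
\end{equation}
\end{proof}

To pass to time marginals we use hypercontractivity of the linear diffusion, proved in Section \ref{sec:flows}.

\begin{proposition}\label{prop:hyper}
Let $b$ be an admissible drift satisfying (U1), and let $q_t=q_0P^b_{0,t}$. Suppose that, for every $t$, the distance between two independent samples of $q_t$ is $\kappa$-subgaussian. Then there is $S>0$, depending only on $L,K,\lambda,\kappa$, such that
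\[
\|P^b_{s,s+S}h\|_{L^4(q_s)}\le\|h\|_{L^2(q_{s+S})}\qquad\text{for all $s$ and $h$}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:uit}]
Under (U), the constant in \eqref{eq:rate} does not depend on time. This gives the bound on path space.

Let $b_t=V(\mu_t,\cdot)$ and $z\in(\R^d)^k$. Let $p^z_t$ be the law of $Y^{[k]}_t=(Y^1_t,\dots,Y^k_t)$ given $Y^{[k]}_0=z$, and let $q^z_t=\bigotimes_iP^b_{0,t}(z^i,\cdot)$. By convexity of entropy and the chain rule,
\[
\ent(\pi^k_t\,\|\,\mu_t^{\otimes k})\le J(t):=\int\ent(p^z_t\,\|\,q^z_t)\,\mu_0^{\otimes k}(dz)\le\mathcal H(t).
\]
By \eqref{eq:twocopy}, Proposition \ref{prop:hyper} applies to each factor of $q^z$, with $S$ independent of $z$. By Minkowski's integral inequality, the same hypercontractive bound holds for $\mathsf P=(P^b_{s,s+S})^{\otimes k}$.

For bounded $f$, put $g=\log\mathsf Pe^{f/2}$. Let $\Delta(z)$ be the expectation, given $Y^{[k]}_0=z$, of the entropy of $\Law(Y^{[k]}_{s+S}|\F^{[k]}_s)$ relative to $\mathsf P(Y^{[k]}_s,\cdot)$. Two applications of the Donsker--Varadhan inequality give
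\begin{align*}
\tfrac12p^z_{s+S}(f)&\le p^z_s(g)+\Delta(z),\\
4p^z_s(g)&\le\ent(p^z_s\,\|\,q^z_s)+\log q^z_s(e^{4g})\le\ent(p^z_s\,\|\,q^z_s)+2\log q^z_{s+S}(e^f).
\end{align*}
Optimizing over $f$ yields $\ent(p^z_{s+S}\,\|\,q^z_{s+S})\le\frac12\ent(p^z_s\,\|\,q^z_s)+2\Delta(z)$. By the chain rule and data processing, $\int\Delta\,d\mu_0^{\otimes k}\le\mathcal H(s+S)-\mathcal H(s)$. Hence \eqref{eq:rate} gives
\[
J(s+S)\le\tfrac12J(s)+Ck^2/n^2.
\]
Since $J\le Ck^2/n^2$ on $[0,S]$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
We use the coupling of \cite[Corollary 2.4]{AL}. Put $\hat w^i_t=\E[w^i_t|\F^{[k]}_t]$. In their own filtration, the first $k$ particles solve $dY^i=(V(\mu_t,Y^i)+\hat w^i_t)\,dt+dW^i$ for independent Brownian motions $W^i$. Let $X^i$ solve \eqref{eq:MV} with the same noise and the same initial point. Then $\frac d{dt}|X^i-Y^i|\le C|X^i-Y^i|+|\hat w^i_t|$, and $C$ can be replaced by $-\lambda$ when $K=0$. Integrate and apply Proposition \ref{prop:main}.
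\end{proof}

\section{Flows and semigroups over $\PP_1(\R^d)$}\label{sec:flows}

\subsection{The nonlinear flow}

\begin{lemma}\label{lem:lip}
If $F\in\C(a_1,a_2)$, then $[\delta F(\nu',\cdot)-\delta F(\nu,\cdot)]\le6a_2\|\nu'-\nu\|_*$.
\end{lemma}

\begin{proof}
Consider a parallelogram in $\PP_1$ with corner $m$ and sides $\eta,\eta'$. Expanding at $m$,
\[
|F(m+\eta+\eta')-F(m+\eta)-F(m+\eta')+F(m)|\le3a_2(\|\eta\|_*^2+\|\eta'\|_*^2).
\]
Cut the sides into $r$ and $r'$ equal pieces, and sum this bound over the $rr'$ small parallelograms. Letting $r/r'\to\|\eta\|_*/\|\eta'\|_*$ improves the right side to $6a_2\|\eta\|_*\|\eta'\|_*$. Now take $m=(1-s)\nu+s\delta_z$, $\eta=s(\delta_{z'}-\delta_z)$ and $\eta'=(1-s)(\nu'-\nu)$. Divide by $s$ and let $s\downarrow0$.
\end{proof}

Say that a map $\Phi:\PP_1\to\PP_1$ has \emph{type} $(a_1,a_2)$ on $\mathcal K$ if $\nu\mapsto(\Phi\nu)(\phi)$ is of class $\C(a_1,a_2)$ on $\mathcal K$ whenever $[\phi]\le1$. Such a map is $a_1$-Lipschitz on $\mathcal K$. If $F\in\C(a_1',a_2')$ on a convex set containing $\Phi(\mathcal K)$, then composing the two expansions gives
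\begin{equation}\label{eq:chain}
F\circ\Phi\in\C\big(a_1'a_1,\ a_1'a_2+a_2'a_1^2\big)\quad\text{on }\mathcal K.
\end{equation}

\begin{lemma}\label{lem:flow}
Under (A), the flow $\Phi_t$ is well defined on $\PP_1$. For $t\le T$ it has type $(C_T,C_T)$.
\end{lemma}

\begin{proof}
Let $b$ be admissible, let $v$ be a bounded drift, and let $[\phi]\le1$. Put $|v|_t^2=\int_0^t\|v_s\|_\infty^2\,ds$. For the diffusion $X$ with drift $b$ started at $x$, define
\[
\Gamma_t[v]\phi(x)=\E\Big[\big(\phi(X_t)-P^b_{0,t}\phi(x)\big)\int_0^tv_s(X_s)\cdot dB_s\Big].
\]
Uniformly in $x$, we have
\begin{equation}\label{eq:girsanov}
|P^{b+v}_{0,t}\phi-P^b_{0,t}\phi|+|\Gamma_t[v]\phi|\le C|v|_t,\qquad |P^{b+v}_{0,t}\phi-P^b_{0,t}\phi-\Gamma_t[v]\phi|\le C|v|_t^2.
\end{equation}
The first bound follows from \eqref{eq:kernel}, \eqref{eq:T1} and It\^o's isometry, since the path entropy is at most $\frac12|v|_t^2$. It implies the second when $|v|_t>1$. When $|v|_t\le1$, the Girsanov density equals $1+\int_0^tv\cdot dB$ up to an error of $L^2$ norm at most $C|v|_t^2$, and the second bound follows again.

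By the first bound, the map $(\rho_s)\mapsto(\nu P^{V(\rho_\cdot,\cdot)}_{0,t})$ on bounded measurable curves in $(\PP_1,\|\cdot\|_*)$ has a contracting iterate. This gives existence, uniqueness, and Borel dependence on $\nu$.

Fix $\nu,\nu'$, and put $\eta_t=\Phi_t\nu'-\Phi_t\nu$, $b_t=V(\Phi_t\nu,\cdot)$ and $v_t=V(\Phi_t\nu',\cdot)-b_t$. Then
\begin{equation}\label{eq:duhamel}
\eta_t(\phi)=\eta_0(P^b_{0,t}\phi)+\nu'\big(P^{b+v}_{0,t}\phi-P^b_{0,t}\phi\big).
\end{equation}
Since $\|v_s\|_\infty\le L\|\eta_s\|_*$, the bounds \eqref{eq:kernel} and \eqref{eq:girsanov} and Gronwall's lemma give $\|\eta_t\|_*\le C\|\eta_0\|_*$.

For a curve $\xi$ of zero-mass measures, define another such curve by
\[
(\mathcal A\xi)_t(\phi)=\nu(\Gamma_t[v^\xi]\phi),\qquad v^\xi_s(x)=\xi_s\big(\delta V(\Phi_s\nu,x,\cdot)\big).
\]
The operator $\mathcal A$ is linear, does not depend on $\nu'$, and satisfies $\|(\mathcal A\xi)_t\|_*^2\le C\int_0^t\|\xi_s\|_*^2\,ds$. Hence $\sum_j\mathcal A^j$ converges in the supremum norm on $[0,T]$. We have $\|v_s-v^\eta_s\|_\infty\le C\|\eta_0\|_*^2$ by (A1), and $|\eta_0(\Gamma_t[v]\phi)|\le C\|\eta_0\|_*^2$ by \eqref{eq:girsanov}. Thus \eqref{eq:duhamel} becomes $\eta=\eta_0P^b_{0,\cdot}+\mathcal A\eta+O(\|\eta_0\|_*^2)$. Solving this equation and using Fubini's theorem, we find
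\[
\eta_t(\phi)=\eta_0(\psi)+O(\|\eta_0\|_*^2),\qquad \psi(z)=\sum_{j\ge0}\big(\mathcal A^j((\delta_z-\nu)P^b_{0,\cdot})\big)_t(\phi).
\]
By linearity and \eqref{eq:kernel}, $[\psi]\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
We claim that
\begin{gather}
M(\Phi_t\nu)\le CM(\nu),\qquad \|\Phi_t\nu-\Phi_t\delta_0\|_*\le Ce^{-ct}M(\nu),\label{eq:claim1}\\
\Phi_t\text{ has type }(C_Re^{-ct},C_Re^{-ct})\text{ on }\{M\le R+2\}.\label{eq:claim2}
\end{gather}
On a bounded horizon, both follow from Lemma \ref{lem:flow}. Under (U), \eqref{eq:claim1} follows from (U2).

To prove \eqref{eq:claim2} under (U), fix $S$ with $C_0e^{-c_0S}\le1/16$. For $[\phi]\le1$, let $\psi$ be the flat derivative at $\mu_*$ of $\nu\mapsto(\Phi_S\nu)(\phi)$. The measure $\mu_*$ is stationary, so it has full support by Girsanov's theorem. Let $\rho$ be $\mu_*$ conditioned on the unit ball around a point $z$. For small $s>0$, the measure $\mu_*+s(\delta_{z'}-\rho)$ lies in $\PP_1$. Applying (U2) to it and letting $s\downarrow0$ gives
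\[
|\psi(z')-\rho(\psi)|\le\tfrac1{16}(2+|z-z'|)\qquad\text{for all }z'.
\]
Using this also with $z'=z$, we get $[\psi]\le1/4$.

By Lemmas \ref{lem:lip} and \ref{lem:flow}, $\Phi_S$ has type $(\frac12,C)$ on some $\|\cdot\|_*$-ball $\mathcal B$ around $\mu_*$. It maps $\mathcal B$ into itself. By \eqref{eq:chain} and induction, $\Phi_{jS}$ has type $(2^{-j},\beta_j)$ on $\mathcal B$, where $\beta_{j+1}=C2^{-j}+\beta_j/4$. Hence $\beta_j\le C2^{-j}$. By (U2), there is a time $t_R$ such that $\Phi_{t_R}$ maps $\{M\le R+2\}$ into $\mathcal B$. For $t\ge t_R$, write $\Phi_t=\Phi_r\circ\Phi_{jS}\circ\Phi_{t_R}$ with $r<S$. Then \eqref{eq:claim2} follows from \eqref{eq:chain} and Lemma \ref{lem:flow}.

Now take a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,R]$ and $0$ on $[R+1,\infty)$. Set
\[
G_t(x,\nu)=\chi(M(\nu))\big(V(\Phi_t\nu,x)-V(\Phi_t\delta_0,x)\big).
\]
The bounds on $|G_t|$ and on the approximation error follow from \eqref{eq:claim1}. The Taylor bound on $\{M\le R+2\}$ follows from \eqref{eq:claim2}, \eqref{eq:chain} and the product rule. Set $\delta G_t=0$ outside this set. If $\|\nu'-\nu\|_*\ge1$, the Taylor bound follows from the bounds on $|G_t|$ and $[\delta G_t]$. For any remaining pair, both measures have $M>R+1$, and all terms vanish.
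\end{proof}

\subsection{The linear semigroup}

The first part of the next lemma is the coupling by change of measure of \cite{ATW}. The second follows the scheme of \cite{HM}.

\begin{lemma}\label{lem:linear}
Let $b$ be an admissible drift satisfying (U1).
\begin{enumerate}
\item Suppose that $|b-b'|\le\delta$ on $[s,s+1]\times\R^d$. Put $p=P^b_{s,s+1}(x,\cdot)$, $p'=P^{b'}_{s,s+1}(x',\cdot)$ and $\gamma=(L+1)|x-x'|+\delta$. Then $\int(dp/dp')^2\,dp'\le e^{\gamma^2}$. Consequently,
\[
\ent(p\,\|\,p')\le\gamma^2,\qquad \TV(p,p')\le\min\{\gamma,\,1-\tfrac12e^{-\gamma^2}\},\qquad p(h)^2\le e^{\gamma^2}p'(h^2).
\]
\item $[P^b_{s,t}\phi]\le Ce^{-c(t-s)}[\phi]$, with constants depending only on $L,K,\lambda,d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Run $X$ and $X'$ from $x$ and $x'$ with drift $b$ and the same noise. Until they meet, give $X'$ an extra drift of size $(L+1)|x-x'|$ pointing towards $X$. Their distance decreases at rate at least $|x-x'|$, so they agree at time $s+1$. The drift of $X'$ differs from $b'$ by at most $\gamma$. Girsanov's theorem and data processing give the first bound. The others follow from the inequalities of Jensen, Pinsker, Bretagnolle--Huber and Cauchy--Schwarz.

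(2) Put $\kappa_0=\sqrt{K/\lambda}$ and $r=|x-x'|$. After time $S$, the synchronous coupling satisfies, almost surely,
\begin{equation}\label{eq:sync}
|X-X'|\le e^{-\lambda S}r+\kappa_0.
\end{equation}
Let $P=P^b_{s,s+S+1}$. By \eqref{eq:sync} and (1), there is $\epsilon\in(0,1)$, independent of $S$, such that $\TV(P(x,\cdot),P(x',\cdot))\le1-\epsilon$ when $r\le e^{\lambda S}$. This distance is therefore always at most $1-\epsilon+e^{-\lambda S}r$. Take $\beta=1+2\kappa_0/\epsilon$, and suppose that $|\phi(z)-\phi(z')|\le\beta+|z-z'|$ for all $z,z'$. By \eqref{eq:split},
\[
|P\phi(x)-P\phi(x')|\le(1+\beta)e^{-\lambda S}r+\kappa_0+\beta(1-\epsilon)\le(1-\epsilon/2)(\beta+r)
\]
once $S$ is large. Iterate, and use \eqref{eq:kernel} for the leftover time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hyper}]
All norms and means are taken with respect to $q$ at the relevant time. Write $P=P^b_{s,s+S}=P'P''$, where $P'$ covers a time $S_1$ and $P''$ a time $S_2+1$. By \eqref{eq:sync}, Lemma \ref{lem:linear}(1) and Jensen's inequality,
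\[
P''h(x)^2\le e^{\Upsilon(x,x')}P''(h^2)(x'),\qquad \Upsilon(x,x')=C(1+e^{-2\lambda S_2}|x-x'|^2).
\]
Multiply by $e^{-\Upsilon}$, integrate in $x'$, and use Jensen's inequality again. For $S_2$ large this gives
\[
\|P''h\|_8^8\le\|h\|_2^8\iint e^{4\Upsilon}\,dq\,dq\le C\|h\|_2^8.
\]

Let $h$ be centered with $\|h\|_2\le1$. Split $P''h=g_1+g_2$ according to whether $|P''h|\le\theta$ or not. Then $[g_1]\le2\theta$ and $\|g_2\|_4\le C/\theta$. Center both pieces. Apply Lemma \ref{lem:linear}(2) to the first, and the $L^4$ contractivity of $P'$ to the second. We get
\[
\|Ph\|_4\le C\theta e^{-cS_1}+C/\theta\le\tfrac12,
\]
on choosing first $\theta$ and then $S_1$ large.

We finish with an argument going back to Glimm \cite{G}. For a constant $a$ and any centered $h$, the function $g=Ph$ is centered, so
\[
\|a+g\|_4^4\le a^4+8a^2\|g\|_4^2+3\|g\|_4^4\le(a^2+4\|g\|_4^2)^2\le(a^2+\|h\|_2^2)^2=\|a+h\|_2^4.\qedhere
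\]
\end{proof}

\section{Analysis of the remainder}\label{sec:rem}

This section proves Proposition \ref{prop:rem}. We suppress the parameter $X^1$ in $F$. Set
\[
m_j=\frac1n\Big(\sum_{i\le j}\delta_{X^i}+\sum_{i>j}\nu^i\Big),
\]
so that $m_0=\bar\nu$ and $m_n=m$. For $F\in\C(a_1,a_2)$, we have $F(m_j)-F(m_{j-1})=d_j+e_j$, where
\begin{equation}\label{eq:lindeberg}
d_j=\frac1n(\delta_{X^j}-\nu^j)\big(\delta F(m_{j-1},\cdot)\big),\qquad |d_j|\le\frac{a_1D_j}n,\qquad |e_j|\le\frac{a_2D_j^2}{n^2}\wedge\frac{2a_1D_j}n.
\end{equation}
The $d_j$ with $j\ge2$ are martingale differences, even though $F$ depends on $X^1$.

\subsection{Proof of Proposition \ref{prop:rem}(1)}

By \eqref{eq:lindeberg}, for all $j\le n$ and $p\ge2$,
\begin{equation}\label{eq:conc}
\|F(m_j)-F(\bar\nu)\|_p\le C\big(a_1\sqrt{p/n}+a_2\,p/n\big).
\end{equation}
Now let $a_1=a_2=1$. For $p\le n$, \eqref{eq:conc} gives $\|A\|_p\le C\sqrt{p/n}$. For $p>n$, the same bound follows from $|A|\le\frac1n\sum_jD_j$, whose $L^p$ norm is at most $C(1+\sqrt{p/n})$.

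For the remainder, write
\[
\mathcal R=\frac1n\sum_{j\ge2}\zeta_j+\sum_je_j,\qquad \zeta_j=(\delta_{X^j}-\nu^j)\big(\delta F(m_{j-1},\cdot)-\delta F(\bar\nu,\cdot)\big).
\]
The $\zeta_j$ are martingale differences, and $\|\sum_je_j\|_p\le C_p/n$. We claim that
\begin{equation}\label{eq:zeta}
\|\zeta_j\|_p\le C_p(1+\|\nu^j-\bar\nu\|_*)\,n^{-1/2}.
\end{equation}
Given this, the inequalities of Burkholder and Minkowski complete the proof, because
\[
\frac1n\sum_j(1+\|\nu^j-\bar\nu\|_*)^2\le C\int(1+|x|^2)\,d\bar\nu.
\]

The flat derivative is only Lipschitz in the measure, so \eqref{eq:conc} does not apply to it. We apply \eqref{eq:conc} to a difference quotient instead. Condition on $X^j=z$, which is independent of $(X^1,m_{j-1})$. Put $D=\|\delta_z-\nu^j\|_*$ and $\epsilon=n^{-1/2}$, and define
\[
g(\rho)=(\delta_z-\nu^j)\big(\delta F(\rho,\cdot)\big),\qquad g_\epsilon(\rho)=\frac{F((1-\epsilon)\rho+\epsilon\delta_z)-F((1-\epsilon)\rho+\epsilon\nu^j)}{\epsilon}.
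\]
Then $\zeta_j=g(m_{j-1})-g(\bar\nu)$. Expanding $F$ at $(1-\epsilon)\rho+\epsilon\nu^j$ and using Lemma \ref{lem:lip},
\[
|g_\epsilon(\rho)-g(\rho)|\le\epsilon D^2+6\epsilon D\|\rho-\nu^j\|_*.
\]
The same lemma shows that $g_\epsilon\in\C(6D,2/\epsilon)$. By \eqref{eq:conc},
\[
\|g_\epsilon(m_{j-1})-g_\epsilon(\bar\nu)\|_p\le C_p\Big(\frac D{\sqrt n}+\frac1{\epsilon n}\Big)=C_p\frac{D+1}{\sqrt n}.
\]
Finally, $\|m_{j-1}-\nu^j\|_*\le\|\bar\nu-\nu^j\|_*+\frac1n\sum_{i<j}D_i$. Combining these three bounds and integrating in $z$ proves \eqref{eq:zeta}.\qed

\subsection{Proof of Proposition \ref{prop:rem}(2)}

Now the $D_j$ are iid with a finite third moment. The independent variables $r_j=(D_j/n)\wedge(D_j/n)^2$ satisfy $\E r_j\le C/n^2$ and $\E r_j^2\le\E D_j^3/n^3$. Hence $\|\sum_jr_j\|_2\le C/n$, and \eqref{eq:lindeberg} gives
\[
\Big\|A-\sum_{j\ge2}d_j\Big\|_2\le C/n.
\]
The conditional expectation of $\sum_{j\ge2}d_j$ given $X^1,\dots,X^k$ is $\sum_{2\le j\le k}d_j$, which has $L^2$ norm at most $C\sqrt k/n$. This proves the second claim.

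For the first, let $d_j'$ be $d_j\mathbf 1_{\{D_j\le n\}}$ minus its conditional expectation given $X^1,\dots,X^{j-1}$. Orthogonality and Burkholder's inequality give, respectively,
\begin{align*}
\Big\|\sum_{j\ge2}(d_j-d_j')\Big\|_2^2&\le\frac1n\E[D_1^2\mathbf 1_{\{D_1>n\}}]\le\frac C{n^2},\\
\Big\|\sum_{j\ge2}d_j'\Big\|_4^4&\le\frac C{n^4}\big(n^2+n\,\E[D_1^4\mathbf 1_{\{D_1\le n\}}]\big)\le\frac C{n^2}.
\end{align*}
Thus $A=A'+A''$ with $\E|A'|^4+\E|A''|^2\le C/n^2$. To conclude, note that $A^2\wedge A^4\le16(|A'|^4+|A''|^2)$.\qed

\appendix

\section{Convexity implies stability}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Fix $\nu\in\PP_1$. Put $\nu_t=\Phi_t\nu$, $b_t=V(\nu_t,\cdot)$, $\tilde\nu_t=\mu_*P^b_{0,t}\in\PP_p$ and $\Delta=\|\nu-\mu_*\|_*$. By Lemma \ref{lem:linear}(2),
\[
\W_1(\nu_t,\tilde\nu_t)\le Ce^{-ct}\Delta.
\]
Choose $S$ so that $\Phi_S$ at least halves the $\W_p$ distance to $\mu_*$. Starting from the law $\tilde\nu_s$, couple synchronously the diffusion with drift $b$ and the solution of \eqref{eq:MV}. Their distance $Z_r$ satisfies
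\[
\dot Z_r\le LZ_r+L\,\E Z_r+Ce^{-cs}\Delta,\qquad Z_0=0.
\]
Hence $\W_p(\tilde\nu_{s+r},\Phi_r\tilde\nu_s)\le Ce^{-cs}\Delta$ for $r\le S$. In particular,
\[
\W_p(\tilde\nu_{s+S},\mu_*)\le\tfrac12\W_p(\tilde\nu_s,\mu_*)+Ce^{-cs}\Delta.
\]
Since $\tilde\nu_0=\mu_*$, iteration gives $\W_p(\tilde\nu_t,\mu_*)\le Ce^{-c't}\Delta$ for some $c'>0$. Therefore $\W_1(\nu_t,\mu_*)\le Ce^{-c't}\Delta$.

Lemma \ref{lem:linear}(1), with $b'=V(\mu_*,\cdot)$, gives $\TV(\nu_{t+1},\mu_*)\le C\sup_{t\le r\le t+1}\W_1(\nu_r,\mu_*)$. This proves (U2) for times greater than $1$. Lemma \ref{lem:flow} covers the remaining times.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mono}]
Let $Z\sim\nu\in\PP_2$. Take $(X,X')=(x,x')$ on an independent event of probability $\epsilon$, and $(X,X')=(Z,Z)$ otherwise. Dividing the monotonicity inequality by $\epsilon$ and letting $\epsilon\downarrow0$ gives (U1) with $K=0$. It extends to $\nu\in\PP_1$ by continuity. Synchronous coupling gives $\W_2(\Phi_t\nu,\Phi_t\nu')\le e^{-\lambda t}\W_2(\nu,\nu')$. Hence the flow has a fixed point $\mu_*\in\PP_2$, and Proposition \ref{prop:criterion} applies.
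\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MFLD}]
In case (1), $V$ is $\lambda$-displacement monotone \cite[Lemma B.1]{AL}, so Corollary \ref{cor:mono} applies.

In case (2), set $\mathcal E(\nu)=\Psi(\nu)+\sigma^2\int\nu\log\nu$ and $\hat\nu\propto e^{-\delta\Psi(\nu,\cdot)/\sigma^2}$. We use the following result of Chizat \cite[Proposition 2.3, Theorem 3.2, Corollary 3.3]{C}; see also \cite{NWS}. Suppose that $V$ is jointly Lipschitz, that $\Psi$ is convex, that $\mathcal E$ has a minimizer $\mu_*$, and that the measures $\hat\nu$ satisfy a uniform log-Sobolev inequality. Then $\mu_*=\hat\mu_*$, and
\begin{equation}\label{eq:chizat}
\W_2^2(\Phi_t\nu,\mu_*)\le Ce^{-ct}\big(\mathcal E(\nu)-\mathcal E(\mu_*)\big),\qquad\nu\in\PP_2.
\end{equation}

We check the last two hypotheses. By (U1), $\delta\Psi(\nu,x)\ge\frac\lambda4|x|^2-C_\nu$. A convex $\Psi$ is the supremum of its tangents, so it is weakly lower semicontinuous and bounded below by $\frac\lambda4\int|x|^2\,d\nu-C$. The direct method then gives a minimizer of $\mathcal E$.

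Next, $\hat\nu$ is reversible for the drift $V(\nu,\cdot)$. Letting $t\to\infty$ in \eqref{eq:twocopy} shows that Proposition \ref{prop:hyper} applies to $q_t\equiv\hat\nu$, with $S$ independent of $\nu$. For a symmetric Markov semigroup, the bound $\|P_S\|_{L^2\to L^4}\le1$ implies a log-Sobolev inequality with a constant depending only on $S$ \cite[Section 5.2]{BGL}. Hence \eqref{eq:chizat} holds.

Since $\mu_*=\hat\mu_*$, convexity of $\Psi$ gives
\begin{align*}
\mathcal E(\rho)-\mathcal E(\mu_*)&\le\sigma^2\ent(\rho\,\|\,\mu_*)+(\rho-\mu_*)\big(\delta\Psi(\rho,\cdot)-\delta\Psi(\mu_*,\cdot)\big)\\
&\le\sigma^2\ent(\rho\,\|\,\mu_*)+L\W_1^2(\rho,\mu_*).
\end{align*}
For $t\le1$, synchronous coupling gives $\W_2(\Phi_t\nu,\mu_*)\le C\W_2(\nu,\mu_*)$. Lemma \ref{lem:linear}(1) and convexity of entropy then give $\ent(\Phi_1\nu\,\|\,\mu_*)\le C\W_2^2(\nu,\mu_*)$. Applying \eqref{eq:chizat} to $\Phi_1\nu$, we obtain $\W_2(\Phi_t\nu,\mu_*)\le Ce^{-ct}\W_2(\nu,\mu_*)$ for all $t\ge0$. Proposition \ref{prop:criterion} completes the proof.
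\end{proof}

\end{document}
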